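\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Self-induced splitting rules out chemotactic blow-up]{Self-induced splitting rules out\\ chemotactic blow-up at every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prescribed Lipschitz flow can prevent blow-up in the two-dimensional Patlak--Keller--Segel (PKS) model only if it is tuned to the initial data. We show that the viscous flow generated by a colony of aligned swimming cells needs no tuning. The PKS equation is coupled to the Stokes equations through the active stress of the cells, with a dimensionless strength $\sigma$. If $|\sigma|\geq 8/7$, every solution is global, whatever its mass and shape. On the plane its density is at most $C/t$, where $C$ depends on the data only through the mass. If $|\sigma|<1$, large masses still blow up. The result follows from a linear criterion for regularity which applies to any smooth odd interaction kernel of degree $-1$.
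\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Cells that diffuse, climb the gradient of a chemical which they secrete, and are carried by an incompressible fluid are modelled by the Patlak--Keller--Segel (PKS) equation \cite{Pat,KS},
\begin{equation}\label{PKS}
\pa_t n+\na\cdot(n\na c)+\bu\cdot\na n=\Delta n,\qquad -\Delta c=n,\qquad \na\cdot\bu=0,\qquad x\in\rr^2 .
\end{equation}
In a fluid at rest the outcome is decided by the mass $M=\|n_0\|_1$. Solutions with finite second moment are global for $M<8\pi$ and blow up for $M>8\pi$ \cite{JL,BDP}.

A moving fluid can change this. On the torus, blow-up is suppressed by strong mixing flows \cite{KX}, shear flows \cite{BH} and cellular flows \cite{IXZ}. On the plane, He and Tadmor \cite{HT} showed that the strain field $A(-x_1,x_2)$ splits a suitably placed symmetric colony into two subcritical halves, which raises the admissible mass to $16\pi$. He, Tadmor and Zlato\v{s} \cite{HTZ} removed the restrictions on mass and shape. In all these results the flow is chosen after the data. The order cannot be reversed: in a fixed Lipschitz flow, every sufficiently concentrated colony of mass above $8\pi$ collapses (Lemma \ref{lem:moment}). To remove blow-up altogether, one has to let the fluid react to the cells.

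Hu, Kiselev and Yao \cite{HKY} found such a fluid. They proved that in two dimensions, buoyancy in a porous medium makes all solutions global; see \cite{KSa} for general domains. Under Darcy's law the velocity has the size of $n$, so at small scales it overwhelms $\na c$. A viscous fluid responds more weakly. For the Stokes and Navier--Stokes equations with buoyancy, the available results need either a large parameter chosen after the data \cite{ZZZ,HK} or a subcritical mass, as in \cite{DWZ}. We know of no earlier result in which a Stokes flow removes PKS blow-up for all data. This paper gives one.

\subsection{A self-induced splitting scenario}
A swimming cell exerts a force dipole on the fluid. A population with density $n$ and common orientation $p$ therefore produces an \emph{active stress} proportional to $n(p\otimes p-\frac12 I)$ \cite{PK,SaSh}. Lushi, Goldstein and Shelley \cite{LGS} observed, in simulations of a kinetic model with evolving orientations, that flows of this origin can limit chemotactic aggregation.

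We take the orientation to be fixed, as for cells held in alignment by an external field. We remove the common swimming velocity by a change of frame, and neglect inertia. With $p$ along a coordinate axis, the fluid obeys
\begin{equation}\label{Stokes}
-\Delta\bu+\na P=\sigma\,(\pa_1 n,\,-\pa_2 n),\qquad \na\cdot\bu=0 .
\end{equation}
The number $\sigma$ compares the hydrodynamic and chemotactic interactions of two cells. It is a material constant, unrelated to the initial data. Differentiating the fundamental solution $\frac1{4\pi}(-I\log|x|+x\otimes x/|x|^2)$ of the Stokes system, we find that \eqref{PKS},\eqref{Stokes} is the equation
\begin{equation}\label{MV}
\pa_t n+\na\cdot(n\bv)=\Delta n
\end{equation}
with
\begin{equation}\label{Ksigma}
\bv=\na c+\bu=K_\sigma*n,\qquad K_\sigma(x):=-\frac{1+\sigma\cos2\theta}{2\pi}\,\frac{x}{|x|^2},
\end{equation}
where $\theta$ is the polar angle of $x$. At the center of a radial colony, $\na\bu$ is the gradient of the strain field of \cite{HT} with $A=\sigma n(0)/4$. Thus the colony supplies its own splitting flow, with an amplitude that grows as it concentrates. The flow has exactly the same scaling as the attraction, so neither dominates at small scales.

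\begin{thm}\label{thm:main}
Let $n$ solve \eqref{PKS},\eqref{Stokes} with initial data $0\leq n_0\in L^1\cap L^\infty$ of mass $M$.
\begin{enumerate}
\item[(i)] If $|\sigma|\geq 8/7$, then for every $M$ the solution on $\rr^2$ is global, smooth for $t>0$, and
\begin{equation}\label{decay}
\|n(t)\|_\infty\leq \frac{C(\sigma,M)}{t}\qquad\text{for all } t>0 .
\end{equation}
\item[(ii)] If $|\sigma|\geq 8/7$, then the solution on a rectangular torus is also global for every $M$, with $\|n(t)\|_\infty\leq C(1+t^{-1})$. Here $-\Delta c=n-\bar n$, the field $\bu$ has mean zero, and $C$ depends only on $\sigma$, $M$ and the torus.
\item[(iii)] If $|\sigma|<1$, every solution on $\rr^2$ with finite second moment and $M>8\pi/(1-\sigma^2)$ blows up in finite time.
\end{enumerate}
\end{thm}

Parts (i) and (ii) come from a local estimate for general interactions. By a \emph{critical kernel} we mean a smooth map $K:\rr^2\setminus\{0\}\to\rr^2$ which is odd and homogeneous of degree $-1$.

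\begin{defn}\label{def:split}
A critical kernel $K$ \emph{splits the mass} $m>0$ if there are $\beta\in(0,2)$ and a smooth $\Theta>0$ on the circle such that
\begin{equation}\label{split}
\phi(x):=|x|^\beta\Theta(\theta)\qquad\text{satisfies}\qquad \Delta\phi+mK\cdot\na\phi>0\quad\text{in }\rr^2\setminus\{0\}.
\end{equation}
\end{defn}

This is a linear condition on the circle. It concerns only a single cell in the field of a point mass.

\begin{thm}\label{thm:local}
Let $K$ be a critical kernel which splits every $m\in(0,M]$. There is $C=C(K,M)$ with the following property. Let $0\leq n\in C([t_0-R^2,t_0];L^1(\rr^2))$ be bounded, with $\|n(t)\|_1\leq M$. Suppose that in the cylinder $\overline{B_R}(x_0)\times[t_0-R^2,t_0]$ it is a smooth solution of \eqref{MV}, with a smooth drift satisfying $|\bv-K*n|\leq W$. Then
\[
n(x_0,t_0)\leq C\,(R^{-2}+W^2).
\]
\end{thm}

Several remarks explain the hypotheses and the scope of these theorems.

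\begin{rmk}[Passive flows and weak activity]
The classical second-moment argument shows that a prescribed flow, or a weak feedback, leaves the collapse in place. For prescribed flows compare \cite{KX}.
\begin{lem}\label{lem:moment}
Let $n_0$ have finite second moment.
\begin{enumerate}
\item[(a)] If $\bu=\bb$ is prescribed, $|\na\bb|\leq L$ and $M>8\pi$, then the solution of \eqref{PKS} blows up whenever the variance of $n_0$ is small enough in terms of $L$ and $M$.
\item[(b)] Theorem \ref{thm:main}(iii) holds.
\end{enumerate}
\end{lem}
\begin{proof}
Use the weak formulation \eqref{weak} below with quadratic weights. This is justified by cutting them off at infinity while keeping their Hessians bounded. In case (a), the quantity $V=\frac1{2M}\iint|x-y|^2n(x)n(y)\,dxdy$ satisfies
\[
V'\leq 4M\Big(1-\frac{M}{8\pi}\Big)+2LV .
\]
If the right side is negative initially, it stays below its initial value. In case (b), the weight $q=(1-\sigma)x_1^2+(1+\sigma)x_2^2=|x|^2(1-\sigma\cos2\theta)$ is nonnegative. Writing $\vartheta$ for the polar angle of $x-y$,
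\[
\frac{d}{dt}\int q\,n\,dx=4M-\frac1{2\pi}\iint(1-\sigma^2\cos^22\vartheta)\,n(x)n(y)\,dxdy\leq 4M-\frac{1-\sigma^2}{2\pi}M^2<0 .
\]
In both cases a global solution would make a nonnegative quantity negative.
\end{proof}
\end{rmk}

\begin{rmk}[Where $8/7$ comes from]
For kernels which are parallel to $x$, one trial function verifies \eqref{split} for all masses at once.
\begin{lem}\label{lem:trial}
Let $K(x)=-a(\theta)\,x/(2\pi|x|^2)$, with $a$ smooth and $\pi$-periodic. Suppose that some $\Psi\in H^1(\mathbb S^1)$ satisfies
\begin{equation}\label{trial}
\int(\Psi')^2d\theta<4\int\Psi^2d\theta,\qquad \int a\,\Psi^2d\theta\leq0 .
\end{equation}
Then $K$ splits every $m>0$. This applies to $K_\sigma$ when $|\sigma|\geq8/7$.
\end{lem}
\begin{proof}
Choose $\beta\in(0,2)$ with $\int(\Psi')^2<\beta^2\int\Psi^2$. Let $\Lambda$ be the largest eigenvalue of the operator $\pa_\theta^2+\beta^2-\frac{\beta m}{2\pi}a$ on the circle. Its eigenfunction $\Theta$ is smooth and can be taken positive. The Rayleigh quotient of $\Psi$ shows that $\Lambda>0$, and so
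\[
(\Delta+mK\cdot\na)(|x|^\beta\Theta)=\Lambda|x|^{\beta-2}\Theta>0 .
\]
For $\Psi=\sin^7\theta$, integration by parts gives
\[
\int(\Psi')^2=\frac{49}{13}\int\Psi^2,\qquad \int\cos2\theta\;\Psi^2=-\frac78\int\Psi^2 .
\]
Hence \eqref{trial} holds for $a=1+\sigma\cos2\theta$ when $\sigma\geq8/7$. For $\sigma\leq-8/7$ use $\Psi=\cos^7\theta$.
\end{proof}
The precise form of the Stokes kernel is not important. Let $g\not\equiv0$ be any smooth $\pi$-periodic function of mean zero, so that $g(\theta)x/|x|^2$ is divergence free. Then $a=1+\sigma g$ satisfies \eqref{trial} for all large $\sigma$, with $\Psi=1-\tau g$ and a small fixed $\tau>0$. Each of these incompressible couplings therefore removes blow-up at every mass, once its strength passes a finite level.
\end{rmk}

\begin{rmk}[The mechanism]
The following picture motivates the proof but is not used in it. Consider one cell at distance $r$ from a point mass $m$. In the clock $ds=dt/r^2$, its angle is a Brownian motion, and $\log r$ has drift $-\frac m{2\pi}(1+\sigma\cos2\theta)$. The mean drift is the same as without the fluid, so a typical cell still falls inward. If $|\sigma|>1$, however, the drift points outward in two sectors, and an atypical cell stays in them for a long time. Condition \eqref{split} says that the chance of reaching distance $r$ decays no faster than $r^{-\beta}$. Such an excursion lasts for a time $r^2$. Since $\beta<2$, the rare long excursions hold most of the mass, and the aggregate cannot stay together.

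For $\sigma=0$ the distance $r$ is a Bessel process of dimension $2-m/2\pi$, a point of view familiar from the PKS particle system \cite{FJ}. In that case \eqref{split} holds exactly for $m<4\pi$, so the criterion is sufficient but not necessary.
\end{rmk}

\begin{rmk}[Point masses, walls and ambient flows]
Let $|\sigma|\geq8/7$. The bound \eqref{decay} is uniform under mollification of the data. By compactness and \eqref{Lip} below, every finite nonnegative measure is the initial value of a global solution which is smooth for $t>0$ and obeys \eqref{decay}. In particular, a point mass of any size can disperse.

By even reflection, Theorem \ref{thm:main}(ii) covers a rectangle with impermeable stress-free walls parallel to the axes.

An ambient flow $\bb$ with $|\na\bb|\leq L$, such as that of \cite{HT}, may be added to $\bu$. Smooth bounded solutions then satisfy $\|n(t)\|_\infty\leq C(t^{-1}+L)$. To see this, apply Theorem \ref{thm:local} in a frame following a trajectory of $\bb$, with $R^2=\min\{t/2,1/L\}$ and $W=LR$.
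\end{rmk}

\begin{rmk}[What remains open]
We do not decide the range $1\leq|\sigma|<8/7$. The constant in \eqref{decay} comes from a compactness argument and is not explicit. We do not treat no-slip walls, fluid inertia, evolving orientations or three dimensions.
\end{rmk}

Section \ref{sec:local} collects the local theory and describes the limits of sequences of solutions. Section \ref{sec:proof} contains the main argument. The statements of Section \ref{sec:local} are proved in the appendix.

\section{Local existence and limit flows}\label{sec:local}
Throughout, $K$ is a critical kernel, $|K(x)|\leq C_K/|x|$, and $M>0$ is fixed. For the classical kernel, the tools of this section are due to Senba and Suzuki \cite{SS1,SS2,Suz}: symmetrization, $\ep$-regularity, weak scaling limits, and the vanishing of their regular part. We give proofs because our kernels are not gradients, and neither the free energy nor the exact second-moment identity is available.

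\subsection{Weak formulation}
\begin{defn}
For $0<\eta\leq1$, let $\cS(\eta)$ be the set of bounded functions $0\leq n\in C([-1,0];L^1(\rr^2))$ with $\|n(t)\|_1\leq M$ which, in $\overline{B_{1/\eta}}\times[-1,0]$, are smooth solutions of \eqref{MV} with a smooth drift satisfying $|\bv-K*n|\leq\eta$.
\end{defn}
The sets $\cS(\eta)$ increase with $\eta$. Since $K$ is odd, for $n\in\cS(\eta)$ and $\varphi\in C_c^\infty(B_{1/\eta})$ we have
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\int\varphi\,n\,dx={}&\int\big(\Delta\varphi+(\bv-K*n)\cdot\na\varphi\big)\,n\,dx\\
&+\frac12\iint\big(\na\varphi(x)-\na\varphi(y)\big)\cdot K(x-y)\,n(x)n(y)\,dxdy .
\end{split}
\end{equation}
Consequently
\begin{equation}\label{Lip}
\Big|\frac d{dt}\int\varphi\,n\,dx\Big|\leq C(K,M)\|\na^2\varphi\|_\infty+\eta M\|\na\varphi\|_\infty .
\end{equation}

A \emph{zoom} of $n$ at $(x_0,t_0)$ with ratio $\lambda$ is the function
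\[
\tilde n(x,t)=\lambda^2n(x_0+\lambda x,\,t_0+\lambda^2t),\qquad -1<t_0\leq0,\quad 0<\lambda^2\leq1+t_0 .
\]
Its drift is $\lambda\bv(x_0+\lambda x,t_0+\lambda^2t)$. If $n\in\cS(\eta)$, $\eta\leq\frac12$ and $|x_0|\leq1/(2\eta)$, then $\tilde n\in\cS(2\eta)$. If also $\lambda\leq\frac12$, then $\tilde n\in\cS(\eta)$.

\subsection{Local existence and regularity}
\begin{pro}\label{pro:lwp}
For $0\leq n_0\in L^1\cap L^\infty$, equation \eqref{MV} with $\bv=K*n$ has a unique mild solution on a maximal interval $[0,T^*)$. It is nonnegative, conserves mass, and is smooth for $t>0$. If $T^*<\infty$, then $\|n(t)\|_\infty$ is unbounded as $t\to T^*$. The same holds for \eqref{PKS},\eqref{Stokes} on the torus.
\end{pro}

We use three classical estimates \cite{AS} for nonnegative solutions of the \emph{linear} equation \eqref{MV} with $|\bv|\leq V$. Their constants depend only on $V$ and the geometry.
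\begin{enumerate}
\item[(L1)] For a solution in $Q=B_1\times(-1,0]$, we have $n(0,0)\leq C\|n\|_{L^2(Q)}$.
\item[(L2)] Bounded solutions satisfy interior H\"older estimates, up to the final time.
\item[(L3)] (Harnack's inequality.) Let $n$ be a solution in $\Omega\times(s_0,s_4]$, with $\Omega$ open and connected. If $E\subset\Omega$ is compact and $s_0<s_1\leq s_2<s_3\leq s_4$, then
\[
\sup_{E\times[s_1,s_2]}n\leq C\inf_{E\times[s_3,s_4]}n .
\]
\end{enumerate}

\begin{pro}[Small local mass]\label{pro:eps}
There is $\ep_0=\ep_0(K)>0$ with the following property. Let $n\in\cS(\eta)$ and $B_R(x_0)\times[t_0-R^2,t_0]\subset B_{1/\eta}\times[-1,0]$. If $\int_{B_R(x_0)}n(t)\,dx\leq\ep_0$ for $t_0-R^2\leq t\leq t_0$, then
\[
n\leq16(M+2)^2R^{-2}\qquad\text{in }B_{R/2}(x_0)\times[t_0-R^2/4,t_0].
\]
\end{pro}

\subsection{Limit flows}
Nonnegative measures on $\rr^2$ of mass at most $M$ form a compact metrizable space under convergence against $C_c(\rr^2)$. We give the continuous paths $(\mu_t)_{-1\leq t\leq0}$ in this space the topology of uniform convergence.

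Call a sequence $n_j\in\cS(\eta_j)$ \emph{admissible} if $\eta_j\to0$. By \eqref{Lip} and the Arzel\`a--Ascoli theorem, every admissible sequence has a convergent subsequence. Let $\cL=\bigcap_\eta\overline{\cS(\eta)}$ be the set of all such limits, which we call \emph{limit flows}. They satisfy
\begin{equation}\label{Lipmu}
\Big|\int\varphi\,d\mu_t-\int\varphi\,d\mu_s\Big|\leq C(K,M)\|\na^2\varphi\|_\infty|t-s|,\qquad\varphi\in C_c^\infty(\rr^2).
\end{equation}
Thus $\cL$ is compact. It is also invariant under zooms, which act continuously on paths of measures.

\begin{pro}[Structure of limits]\label{pro:structure}
Let an admissible sequence $n_j$, with drifts $\bv_j$, converge to $\mu$, and put
\[
\Sigma:=\{(x,t)\in\rr^2\times(-1,0]:\ \mu_t(\{x\})\geq\ep_0\}.
\]
\begin{enumerate}
\item[(i)] The total mass $\mu_t(\rr^2)$ does not depend on $t$.
\item[(ii)] $\Sigma$ is closed in $\rr^2\times(-1,0]$, and its time slices $\Sigma_t$ are finite. On compact subsets of its complement, $n_j$ and $\bv_j$ are uniformly bounded for large $j$, and $n_j$ converges uniformly to a continuous function $f$. Thus $\mu_t$ is the sum of $f(\cdot,t)\,dx$ and of atoms on $\Sigma_t$.
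\item[(iii)] If $f(x_0,0)=0$ for one point $x_0\notin\Sigma_0$, then $f\equiv0$.
\end{enumerate}
\end{pro}
When $f\equiv0$ we call $\mu$ \emph{atomic}.

\begin{defn}
A number $m>0$ is a \emph{persistent mass} if the constant path $\mu_t\equiv m\delta_0$ belongs to $\cL$.
\end{defn}

\begin{pro}[Persistent masses]\label{pro:persistent}
Suppose that some limit flow has $\Sigma\neq\emptyset$. Then:
\begin{enumerate}
\item[(i)] Persistent masses exist, and there is a least one, $m_*\geq\ep_0$.
\item[(ii)] Every atomic limit flow of total mass $m\in(0,2m_*)$ has the form $\mu_t\equiv m\delta_{x_*}$ with a fixed point $x_*$. In particular, $m\geq m_*$.
\end{enumerate}
\end{pro}

\section{Proof of the main results}\label{sec:proof}
\subsection{The plan}
By Proposition \ref{pro:persistent}, any concentration produces a persistent mass. So there are smooth solutions which keep that mass inside an arbitrarily small disc for a unit of time. We know nothing about the inside of the disc. It may contain several clusters, on many scales, in violent motion. The argument avoids this region entirely, and has three steps.

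The \emph{first step} works outside the disc, where the drift is close to that of a point mass. Condition \eqref{split} shows that if little mass is found at distance $1$, then on average even less was present at a small distance $\rho$.

The \emph{second step} turns this into a descent. A nearly empty annulus around the aggregate yields a smaller, equally empty annulus around essentially the same mass. Working with the \emph{least} persistent mass guarantees that the aggregate neither breaks up nor loses weight on the way. The descent never stops, which is impossible for a bounded solution.

The \emph{third step} deduces the two theorems.

\subsection{Step 1 --- leakage from a point mass}
\begin{lem}\label{lem:leak}
Suppose that $K$ splits $m$ with exponent $\beta$, and that an admissible sequence $n_j$ converges to the constant path $m\delta_0$. Let $D$ be a closed disc not containing the origin. Then there are $C,\rho_0>0$ such that, for each $\rho\leq\rho_0$ and all $j\geq j_0(\rho)$,
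\begin{equation}\label{leak}
\int_{-3/4}^{-1/2}\!\int_{2\rho\leq|x|\leq3\rho}n_j\,dxdt\leq C\rho^{2-\beta}\int_{-1}^0\int_Dn_j\,dxdt .
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{drift}
\bv_j\to mK\qquad\text{uniformly on compact subsets of }(\rr^2\setminus\{0\})\times(-1,0].
\end{equation}
By Proposition \ref{pro:structure}(ii), $n_j\to0$ uniformly on such sets. Split $\int K(x-y)n_j(y,t)\,dy$ into three parts with continuous cut-offs. The part where $y$ is near $x$ tends to zero, because $K$ is locally integrable. The part where $|y|\geq R$ is $O(M/R)$. The remaining part converges uniformly to $mK(x)$, by the convergence of $n_j$ to $m\delta_0$. Letting $R\to\infty$, and using $|\bv_j-K*n_j|\leq\eta_j$, we get \eqref{drift}.

\smallskip\noindent
\textbf{The test function.} Let $\phi$ be as in \eqref{split}. By homogeneity there is $\gamma>0$ with
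\[
\Delta\phi+mK\cdot\na\phi\geq3\gamma|x|^{\beta-2}.
\]
Since $0<\beta<2$, we can fix $r_1>0$ so small that
\[
\gamma|x|^{\beta-2}\geq1\quad\text{and}\quad\phi(x)\leq\tfrac18\qquad\text{for }0<|x|\leq2r_1 .
\]
Fix $\chi\in C_c^\infty(B_{2r_1})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{r_1}$. Fix a smooth function $\zeta(t)$ with $0\leq\zeta'\leq1$, $\zeta=0$ for $t\leq-\frac12$, and $\zeta(-\frac14)=\frac18$. Write $\mathcal A=\{r_1\leq|x|\leq2r_1\}$. None of these choices depends on $\rho$.

Given $\rho\leq\rho_0:=r_1/3$, let $h=\min_{|x|\geq2\rho}\phi>0$. Choose a smooth convex function $G$ with $G=0$ on $(-\infty,h/2]$ and $G'=1$ on $[h,\infty)$. Then $0\leq G'\leq1$ and $0\leq G(s)\leq s_+$. Set
\[
\Phi(x,t):=\chi(x)\,G\big(\phi(x)-\zeta(t)\big),\qquad-\tfrac34\leq t\leq-\tfrac14 .
\]
This function is nonnegative and smooth, and vanishes identically at $t=-\frac14$. It is supported in the compact set $E_\rho=\{\phi\geq h/2,\ |x|\leq2r_1\}$, which does not contain the origin.

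\smallskip\noindent
\textbf{The estimate.} By \eqref{drift}, for $j\geq j_0(\rho)$ we have on $E_\rho\times[-\frac34,-\frac14]$
\[
\Delta\phi+\bv_j\cdot\na\phi-\zeta'\geq2\gamma|x|^{\beta-2}-1\geq\gamma|x|^{\beta-2}.
\]
When we differentiate $\Phi$, the term $\chi G''|\na\phi|^2$ is nonnegative. The terms containing derivatives of $\chi$ are $2G'\na\chi\cdot\na\phi+G\,(\Delta\chi+\bv_j\cdot\na\chi)$. They are supported in $\mathcal A$ and bounded independently of $\rho$ and of large $j$. Hence
\[
(\pa_t+\Delta+\bv_j\cdot\na)\Phi\geq\gamma\,\chi\,G'(\phi-\zeta)\,|x|^{\beta-2}-C\mathbf 1_{\mathcal A}.
\]
On the other hand, \eqref{MV} gives
\[
\int_{-3/4}^{-1/4}\!\int n_j\,(\pa_t+\Delta+\bv_j\cdot\na)\Phi\,dxdt=-\int n_j(x,-\tfrac34)\,\Phi(x,-\tfrac34)\,dx\leq0 .
\]
For $t\leq-\frac12$ and $2\rho\leq|x|\leq3\rho$ we have $\chi=1$ and $G'(\phi-\zeta)=1$. Therefore
\begin{equation}\label{leak2}
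\gamma\,(3\rho)^{\beta-2}\int_{-3/4}^{-1/2}\!\int_{2\rho\leq|x|\leq3\rho}n_j\,dxdt\leq C\int_{-3/4}^{-1/4}\!\int_{\mathcal A}n_j\,dxdt .
\end{equation}

Finally, take a fixed open annulus which contains $\mathcal A\cup D$ and whose closure avoids the origin. By \eqref{drift}, the drifts $\bv_j$ are uniformly bounded on it for $-\frac78\leq t\leq0$ and large $j$. Harnack's inequality (L3) gives
\[
\sup_{\mathcal A\times[-3/4,-1/4]}n_j\leq C\inf_{D\times[-1/8,0]}n_j\leq C'\int_{-1}^0\int_Dn_j\,dxdt ,
\]
with constants independent of $\rho$ and $j$. Together with \eqref{leak2}, this proves \eqref{leak}.
\end{proof}

\subsection{Step 2 --- no mass can concentrate}
\begin{pro}\label{pro:none}
If $K$ splits every $m\in(0,M]$, then every limit flow has $\Sigma=\emptyset$.
\end{pro}

\begin{proof}
Suppose not, and let $m_*$ be the least persistent mass, given by Proposition \ref{pro:persistent}. For $0<\ep\leq\frac13$, call $n\in\cS(\ep)$ \emph{$\ep$-trapped} if
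\begin{align}
&\int_{B_{1/\ep}}n(x,t)\,dx\leq\tfrac32m_*\qquad\text{for all }t\in[-1,0],\label{Ta}\\
&\int_{B_1}n(x,0)\,dx\geq\tfrac12m_*,\label{Tb}\\
&\int_{-1}^0\int_{2\leq|x|\leq3}n\,dxdt\leq\ep .\label{Tc}
\end{align}
Such solutions exist for every $\ep$: take a late term of an admissible sequence converging to $m_*\delta_0$.

\smallskip\noindent
\textbf{Claim.} \emph{There is $\ep\in(0,\frac13]$ such that every $\ep$-trapped solution has an $\ep$-trapped zoom with ratio at most $\frac12$.}

\smallskip
If the claim fails, there are $\ep_j\to0$ and $\ep_j$-trapped solutions $n_j$, none of which has an $\ep_j$-trapped zoom with ratio at most $\frac12$. The sequence is admissible, and we may assume that it converges to some $\mu\in\cL$.

\smallskip\noindent
\textbf{The limit is a point mass at rest.} By \eqref{Tc} and continuity in time, $\mu_t$ vanishes in $\{2<|x|<3\}$ for every $t$. By Proposition \ref{pro:structure}(iii), $\mu$ is atomic. Its total mass $m$ is at most $\frac32m_*$ by \eqref{Ta}, and $\mu_0(\overline{B_1})\geq\frac12m_*$ by \eqref{Tb}. Proposition \ref{pro:persistent}(ii) now gives
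\begin{equation}\label{rest}
\mu_t\equiv m\delta_{x_*},\qquad m_*\leq m\leq M,\qquad|x_*|\leq1 .
\end{equation}

\smallskip\noindent
\textbf{Choice of the zoom.} The translates $n_j(x_*+\cdot,\cdot)$ are admissible and converge to $m\delta_0$. Apply Lemma \ref{lem:leak} to them, with a disc $D$ such that $x_*+D\subset\{2<|x|<3\}$. By \eqref{Tc}, for $\rho\leq\rho_0$ and $j\geq j_0(\rho)$,
\[
\int_{-3/4}^{-1/2}\!\int_{2\rho\leq|x-x_*|\leq3\rho}n_j\,dxdt\leq C\rho^{2-\beta}\ep_j .
\]
Because $\beta<2$, we can fix $\rho=1/(2k)\leq\rho_0$, with $k\in\mathbb N$, so that $4C\rho^{2-\beta}\leq1$. Divide $[-\frac34,-\frac12]$ into $k^2$ intervals of length $\rho^2$. One of them, $[t_j-\rho^2,t_j]$, carries at most the fraction $k^{-2}=4\rho^2$ of the last integral. Set
\[
\tilde n_j(x,t):=\rho^2n_j(x_*+\rho x,\,t_j+\rho^2t).
\]

\smallskip\noindent
\textbf{The zoom is trapped.} Since $|x_*|\leq1$ and $\rho\leq\frac12$, we have $x_*+B_{\rho/\ep_j}\subset B_{1/\ep_j}$. Hence $\tilde n_j$ belongs to $\cS(\ep_j)$ and satisfies \eqref{Ta}. By \eqref{rest} and the uniformity of the convergence in time,
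\[
\int_{B_1}\tilde n_j(x,0)\,dx=\int_{B_\rho(x_*)}n_j(x,t_j)\,dx\longrightarrow m\geq m_* ,
\]
so \eqref{Tb} holds for large $j$. Lastly,
\[
\int_{-1}^0\int_{2\leq|x|\leq3}\tilde n_j\,dxdt=\rho^{-2}\int_{t_j-\rho^2}^{t_j}\int_{2\rho\leq|x-x_*|\leq3\rho}n_j\,dxdt\leq4C\rho^{2-\beta}\ep_j\leq\ep_j .
\]
Thus $\tilde n_j$ is $\ep_j$-trapped for large $j$. This contradicts the choice of $n_j$ and proves the claim.

\smallskip\noindent
\textbf{Descent.} Take $\ep$ from the claim and an $\ep$-trapped solution $n$. Applying the claim $\ell$ times produces an $\ep$-trapped solution whose supremum is at most $4^{-\ell}\|n\|_\infty$. By \eqref{Tb},
\[
\tfrac12m_*\leq\pi\,4^{-\ell}\|n\|_\infty\qquad\text{for every }\ell .
\]
This is impossible, since $n$ is bounded.
\end{proof}

\subsection{Step 3 --- proof of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:local}]
There are $\eta\in(0,1]$ and $C_1$ such that $n(0,0)\leq C_1$ for all $n\in\cS(\eta)$. Otherwise we could find $n_j\in\cS(1/j)$ with $n_j(0,0)\geq j$. A subsequence would converge to a limit flow, which has $\Sigma=\emptyset$ by Proposition \ref{pro:none}. Then $n_j(0,0)$ would be bounded along that subsequence, by Proposition \ref{pro:structure}(ii).

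Now let $n$ be as in the theorem, and put $\lambda=\eta\min\{R,1/W\}$. The function $\lambda^2n(x_0+\lambda x,t_0+\lambda^2t)$ belongs to $\cS(\eta)$. Hence
\[
n(x_0,t_0)\leq C_1\lambda^{-2}\leq C_1\eta^{-2}(R^{-2}+W^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) is Lemma \ref{lem:moment}(b). Let $|\sigma|\geq8/7$. By Lemma \ref{lem:trial}, $K_\sigma$ splits every mass.

On the plane, apply Theorem \ref{thm:local} at any point $(x_0,t_0)$ with $0<t_0<T^*$, taking $R^2=t_0/2$ and $W=0$. This gives \eqref{decay} on $(0,T^*)$. Proposition \ref{pro:lwp} then shows that $T^*=\infty$.

On the torus, let $\mathcal C$ be the period cell centered at $x_0$, and let $R_0$ be a quarter of its shorter side. The drift is $\bv(x)=\int_{\mathcal C}K^{\rm per}(x-y)n(y)\,dy$, where $K^{\rm per}$ is the periodic kernel. Away from the nonzero lattice points, the periodic and planar fundamental solutions of the Laplace and Stokes equations differ by smooth functions. Hence $K^{\rm per}(x-y)-K_\sigma(x-y)$ is bounded for $x\in\overline{B_{R_0}}(x_0)$ and $y\in\mathcal C$. Theorem \ref{thm:local} therefore applies to $n\mathbf 1_{\mathcal C}$, with $W=CM$ and $R^2=\min\{t_0/2,R_0^2\}$. This gives the bound in (ii), and again $T^*=\infty$.
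\end{proof}

\appendix
\section{Proofs of the results of Section \ref{sec:local}}

\subsection{Proof of Proposition \ref{pro:lwp}}
On the plane and on the torus we have
\[
\|K*n\|_\infty\leq C\|n\|_1^{1/2}\|n\|_\infty^{1/2},\qquad\|e^{t\Delta}\na\cdot F\|_p\leq Ct^{-1/2}\|F\|_p\quad(1\leq p\leq\infty).
\]
So the map
\[
n\mapsto e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\na\cdot\big(n\,K*n\big)(s)\,ds
\]
is a contraction on a ball of $L^\infty(0,T;L^1\cap L^\infty)$, for a time $T>0$ depending only on $\|n_0\|_1+\|n_0\|_\infty$. The fixed point is continuous in time with values in $L^1$. Derivatives of $K*n$ can be placed on $n$, so the usual bootstrap gives smoothness for $t>0$. The solution satisfies a linear equation in divergence form with bounded drift, which preserves sign and mass. The continuation criterion follows from the dependence of $T$ on the data.\qed

\subsection{Proof of Proposition \ref{pro:eps}}
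Note that $R\leq1$. After rescaling we may assume that $R=1$ and $(x_0,t_0)=(0,0)$, and that $|\bv-K*n|\leq1$ in the cylinder. Let
\[
d(x,t)=\min\{1-|x|,\sqrt{1+t}\},\qquad 4L^2:=\max_{\overline{B_1}\times[-1,0]}d^2n .
\]
Since $d\geq\frac12$ on $B_{1/2}\times[-\frac14,0]$, it suffices to show that $L\leq M+2$.

Suppose that $L>M+2$. Let the maximum be attained at $(x_1,t_1)$, and put $d_1=d(x_1,t_1)$ and $\lambda=d_1/(2L)\leq1$. On the cylinder $\{|x-x_1|\leq d_1/2,\ t_1-d_1^2/4\leq t\leq t_1\}$ we have $d\geq d_1/2$, and therefore $n\leq4n(x_1,t_1)=4\lambda^{-2}$. The zoom $\tilde n$ at $(x_1,t_1)$ with ratio $\lambda$ thus satisfies
\[
\tilde n(0,0)=1,\qquad\tilde n\leq4\ \text{ in }B_L\times[-1,0],\qquad\int_{B_L}\tilde n(t)\,dx\leq\ep_0 .
\]
We may assume $\ep_0\leq1$. For $|x|\leq1$, split $K*\tilde n$ into the contributions of $B_1(x)$, of the rest of $B_L$, and of the exterior of $B_L$. This gives
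\[
|K*\tilde n|\leq C_K\Big(8\pi+\ep_0+\frac M{L-1}\Big)\leq C_K(8\pi+2).
\]
The drift of $\tilde n$ in $B_1\times[-1,0]$ is therefore bounded in terms of $K$ alone. By (L1),
\[
1=\tilde n(0,0)\leq C(K)\,(4\ep_0)^{1/2},
\]
which is false if $\ep_0=\ep_0(K)$ is small.\qed

\subsection{Proof of Proposition \ref{pro:structure}}
(i) Apply \eqref{Lipmu} to $\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $R\to\infty$.

(ii) The function $(x,t)\mapsto\mu_t(\{x\})$ is upper semicontinuous, so $\Sigma$ is closed. Each slice has at most $M/\ep_0$ points.

Let $(x_0,t_0)\notin\Sigma$ with $t_0>-1$. There is a cut-off $0\leq\varphi\leq1$, equal to $1$ near $x_0$, with $\int\varphi\,d\mu_{t_0}<\ep_0$. By continuity and uniform convergence, for some small $R$ and all large $j$,
\[
\int_{B_R(x_0)}n_j(t)\,dx\leq\ep_0\qquad\text{for all }t\leq0\text{ with }|t-t_0|\leq R^2 .
\]
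Apply Proposition \ref{pro:eps} with final time $\min\{0,t_0+R^2/8\}$. It bounds $n_j$ in a neighborhood of $(x_0,t_0)$ relative to $\rr^2\times(-1,0]$. This bound and the mass bound control $K*n_j$, and hence $\bv_j$, in a smaller neighborhood. By (L2), the $n_j$ are equicontinuous on compact subsets of it. So they converge locally uniformly, and the limit $f$ is the density of $\mu_t$.

(iii) Suppose that $f(x,t)=0$ at a point outside $\Sigma$. Apply (L3) to $n_j$ in a small cylinder ending at $(x,t)$, and let $j\to\infty$. We find that $f=0$ in $B_\rho(x)\times(t-\rho^2,t)$ for some $\rho>0$, and by continuity also in $B_\rho(x)\times\{t\}$. The zero set of $f(\cdot,t)$ is therefore open and closed in $\rr^2\setminus\Sigma_t$, which is connected. So $f(\cdot,t)$ vanishes either nowhere or identically.

Let $Z\subset(-1,0]$ be the set of times at which it vanishes identically. By assumption $0\in Z$. We have just seen that $t\in Z$ implies $(t-\rho^2,t]\subset Z$ for some $\rho>0$. The set $Z$ is also closed in $(-1,0]$. Indeed, if $Z\ni t_k\to t$ and $x\notin\Sigma_t$, then $(x,t_k)\notin\Sigma$ for large $k$, and $f(x,t)=\lim f(x,t_k)=0$. Hence $Z=(-1,0]$.\qed

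\subsection{Proof of Proposition \ref{pro:persistent}}
We first prove the following statement.
\begin{quote}
$(*)$ If $\mu\in\cL$ is atomic, then every open interval $J\subset(-1,0)$ contains a time at which all the atoms of $\mu_t$ have persistent masses.
\end{quote}
Let $N(t)\leq M/\ep_0$ be the number of atoms. A disc around an atom of $\mu_t$ has positive measure at all nearby times, and so contains an atom at those times. Thus $N$ is lower semicontinuous.

Choose $t_0\in J$ at which $N$ attains its maximum over $J$. Surround the atoms $x_i$ of $\mu_{t_0}$ by disjoint discs $B_{2\rho}(x_i)$. For $t$ near $t_0$, each disc $B_\rho(x_i)$ contains an atom of $\mu_t$. By maximality it contains exactly one, and there are no others. Call its position $x_i(t)$ and its mass $m_i(t)\geq\ep_0$.

Apply \eqref{Lipmu} to test functions supported in $B_{2\rho}(x_i)$ and equal on $B_\rho(x_i)$ to $1$ or to a coordinate function. This shows that $m_i(t)$ and $m_i(t)x_i(t)$ are Lipschitz, and hence so is $x_i(t)$. In the zoom at $(x_i,t_0)$ with ratio $\lambda$, this atom stays within $O(\lambda)$ of the origin, while the others go to infinity as $\lambda\to0$. The zooms therefore converge to the constant path $m_i(t_0)\delta_0$. Since $\cL$ is closed, $m_i(t_0)$ is persistent. This proves $(*)$.

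(i) Let $\mu\in\cL$ have an atom of mass $m$ at $(x_0,t_0)\in\Sigma$. Zoom at this point and let $\lambda\to0$. Along a subsequence we obtain $\mu'\in\cL$ with $\mu'_0=m\delta_0$. By Proposition \ref{pro:structure}(i) and (iii), $\mu'$ is atomic and has total mass $m>0$ at all times. By $(*)$, a persistent mass exists. Persistent masses lie in $[\ep_0,M]$ by Proposition \ref{pro:structure}(ii). They form a closed set, because $\cL$ is closed. So there is a least one.

(ii) At the times given by $(*)$, each atom has mass at least $m_*$, so there is only one. These times are dense and $N$ is lower semicontinuous. Hence $\mu_t=m\delta_{x(t)}$ for all $t\in(-1,0]$.

Apply \eqref{Lipmu} to the components of $x\,\chi(x/R)$, whose Hessians are $O(1/R)$. Letting $R\to\infty$ gives $x(t)=x(s)$ for all $s,t\in(-1,0]$. The formula $\mu_t=m\delta_{x_*}$ extends to $t=-1$ by continuity. A translate of $\mu$ is the constant path $m\delta_0$, so $m$ is persistent and $m\geq m_*$.\qed

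\end{document}
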